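\documentclass[12pt]{article}
\usepackage{amsmath}
\def\a{\alpha}
\def\b{\beta}
\def\d{\delta}
\def\l{\lambda}
\def\N{{\cal N}}
\def\bL{{\bf L}}

\begin{document}
\title{Resistor networks: A short proof of the two-point resistance formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wu's formula for the resistance between two nodes of a finite network is
derived from a single linear identity, which is checked on the eigenvectors
of the Laplacian and then evaluated at the potential. No Green's function,
limit or generalized inverse is introduced, and Kirchhoff's equations are not
solved. The saving over the original proof is substantial, while that over the
textbook pseudoinverse proof is modest. The same two steps give the known
formulas for grounded, normalized, complex and nonsymmetric Laplacians.
\end{abstract}

\section{Introduction}
The resistance between two nodes of a finite network can be written as a sum
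over the eigenmodes of its Laplacian matrix. Wu \cite{wu} established this for
arbitrary resistors and used it to treat lattices under many boundary
conditions. For unit resistors the formula had been given by Xiao and Gutman
\cite{xg}, and a closely related one for random walks appears in the survey of
Lov\'asz \cite{lovasz}.

\medskip
The usual derivations solve Kirchhoff's equations for the potentials, and must
therefore cope with a singular matrix. Wu shifts the Laplacian by $\epsilon$,
inverts it, removes a divergent term and lets $\epsilon\to0$. His method was
later adapted to impedances \cite{tw} and to nonsymmetric networks \cite{cb}.
Izmailian, Kenna and Wu \cite{ikw} ground a node and invert a submatrix
instead. The shortest published proof known to us uses the Moore--Penrose
pseudoinverse. It goes back at least to Klein and Randi\'c \cite{kr} and is
now the standard presentation (see, e.g., \cite{spielman,bss}).

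\medskip
Here we do not solve for the potentials. In Section 2 we express the drop of an
\emph{arbitrary} vector $f$ between two nodes in terms of $\bL f$, where $\bL$
is the Laplacian. When $f$ is the potential, $\bL f$ is the applied current,
and the formula follows. In Section 3 we apply the same argument to other
Laplacians. The ingredients are classical: eigenvector expansions are a
standard way of treating linear problems \cite{ch}, on networks in particular
\cite{tittelfitz}, and the potential drop is regarded as a linear functional
in the work of Jorgensen and Pearse \cite{jp}. We claim only an economical
arrangement of these ideas.

\medskip
Let the network have nodes $1,\dots,\N$ and conductances $c_{kl}=c_{lk}\ge0$.
Its Laplacian is the real symmetric matrix acting on vectors by
\begin{equation}
(\bL f)_k=\sum_{l\ne k}c_{kl}\,(f_k-f_l).
\end{equation}
If a current $I\ne0$ enters at node $\a$ and leaves at node $\b$, the vector
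$V$ of potentials obeys Kirchhoff's law
\begin{equation}
(\bL V)_k=I\,(\d_{k\a}-\d_{k\b}),\qquad k=1,\dots,\N, \label{K}
\end{equation}
and the resistance is defined by
\begin{equation}
R_{\a\b}=(V_\a-V_\b)/I. \label{def}
\end{equation}

\section{The two-point resistance: A short proof}
Write $(f,g)=\sum_k f_k^*g_k$. As in \cite{wu}, let
$\Psi_i=(\psi_{i1},\dots,\psi_{i\N})$, $i=1,\dots,\N$, be any orthonormal
basis, real or complex, with $\bL\Psi_i=\l_i\Psi_i$, where $\Psi_1$ is
constant and $\l_1=0$.

\medskip\noindent
{\it Theorem (Wu): If $\l_2,\dots,\l_\N$ are nonzero, then}
\begin{equation}
R_{\a\b}=\sum_{i=2}^{\N}\frac{|\psi_{i\a}-\psi_{i\b}|^2}{\l_i}. \label{R}
\end{equation}

\noindent
Proof.

\medskip
Every vector $f$ satisfies
\begin{equation}
f_\a-f_\b=\sum_{i=2}^{\N}\frac{\psi_{i\a}-\psi_{i\b}}{\l_i}\,(\Psi_i,\bL f),
\label{id}
\end{equation}
because the two sides are linear in $f$ and agree at each basis vector
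$f=\Psi_j$: for $j=1$ both vanish, and for $j\ge2$ we have
$(\Psi_i,\bL\Psi_j)=\l_i\d_{ij}$. Now put $f=V$, for which (\ref{K}) gives
$(\Psi_i,\bL V)=I\,(\psi_{i\a}-\psi_{i\b})^*$, and divide by $I$. QED

\medskip\noindent
Remarks:

\medskip
1. The definition (\ref{def}) makes sense. The range of $\bL$ is spanned by
$\Psi_2,\dots,\Psi_\N$, so it contains every vector orthogonal to the
constants, including the right side of (\ref{K}). Hence a solution $V$ exists.
The proof applies to every solution, so all of them give the same $R_{\a\b}$.

\medskip
2. The hypothesis holds exactly when the network is connected, since
\begin{equation}
(f,\bL f)=\sum_{k<l}c_{kl}\,|f_k-f_l|^2 \label{E}
\end{equation}
vanishes only for $f$ constant on each component. The proof itself uses
neither (\ref{E}) nor the sign of the conductances.

\medskip
3. Written out in full, the pseudoinverse proof has four steps:
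(a) introduce $\bL^+$ and its spectral decomposition;
(b) show that $\bL^+$ applied to the current solves (\ref{K});
(c) show that any other solution differs from this one by a constant;
(d) evaluate the drop between $\a$ and $\b$.
Above, (a) and (c) are replaced by the check of (\ref{id}), and (d) is the
substitution. Of (b) there remains only the existence statement in Remark 1,
which is not used in deriving (\ref{R}).

\medskip
4. This is a saving of steps and auxiliary objects, and not a new principle.
In matrix language (\ref{id}) reads $b^T=b^T\bL^+\bL$ with
$b_k=\d_{k\a}-\d_{k\b}$. It is also what one obtains by expanding $V$ in
eigenvectors and eliminating the coefficients. A reader who takes those facts
for granted will find the three arguments about equally short.

\medskip
{\bf Example 1}: Join nodes $1,2,3,4$ in a ring by resistors $r_1$, and join
$2$ to $4$ by a resistor $r_2$. The nonconstant eigenvectors are
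$\frac12(1,-1,1,-1)$, $\frac1{\sqrt2}(-1,0,1,0)$ and
$\frac1{\sqrt2}(0,-1,0,1)$, with eigenvalues $4/r_1$, $2/r_1$ and
$2/r_1+2/r_2$. Then (\ref{R}) gives
\[
R_{12}=\frac{r_1}4+\frac{r_1}4+\frac{r_1r_2}{4(r_1+r_2)}
      =\frac{r_1(2r_1+3r_2)}{4(r_1+r_2)} .
\]
As $r_2\to\infty$ this tends to $3r_1/4$, the value for the ring. (The
coefficients $2$ and $3$ are interchanged in Example 1 of the preprint of
\cite{wu}.)

\section{Other Laplacians}
The check of (\ref{id}) relied on the relation
$(\Psi_i,\bL\Psi_j)=\l_i\d_{ij}$, and not on the eigenvalue equation as such.
This relation is that of conjugate directions, familiar from numerical linear
algebra \cite{hs}. We record what it gives as a Proposition, which is not
needed for the Theorem.

\medskip\noindent
{\it Proposition: Let $\bL$ be a complex $\N\times\N$ matrix whose rows and
columns sum to zero. Suppose that vectors $\Phi_i=(\phi_{ik})_k$ and
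$\Psi_i=(\psi_{ik})_k$ satisfy
\begin{equation}
(\Phi_i,\bL\Psi_j)=\mu_i\,\d_{ij},\qquad \mu_i\ne0,\qquad i,j=2,\dots,\N.
\label{conj}
\end{equation}
Then (\ref{K}) is solvable, and every solution gives}
\begin{equation}
R_{\a\b}=\sum_{i=2}^{\N}
\frac{(\phi_{i\a}-\phi_{i\b})^*\,(\psi_{i\a}-\psi_{i\b})}{\mu_i}. \label{G}
\end{equation}

\noindent
Proof of the proposition:

\medskip
By (\ref{conj}) the $\N-1$ vectors $\bL\Psi_j$ are linearly independent. They
therefore span the vectors with zero sum, so (\ref{K}) is solvable. Since
$\bL$ annihilates constants, it also follows that $\Psi_2,\dots,\Psi_\N$ and a
nonzero constant vector form a basis. The identity
\[
f_\a-f_\b=\sum_{i=2}^{\N}\frac{\psi_{i\a}-\psi_{i\b}}{\mu_i}\,(\Phi_i,\bL f)
\]
holds on this basis, and hence for all $f$. Put $f=V$. QED

\medskip
In Examples 2 and 3 the network is a connected resistor network.

\medskip
{\bf Example 2}: Delete the first row and column of $\bL$. The remaining
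matrix is positive definite by (\ref{E}). Let $\Phi_i=\Psi_i$ be its
orthonormal eigenvectors, extended by $0$ at node $1$, and let $\mu_i$ be its
eigenvalues. Then (\ref{conj}) holds, and (\ref{G}) gives both Eqs.~(21) and
(22) of \cite{ikw}.

\medskip
{\bf Example 3}: Let ${\bf D}$ be the diagonal matrix with entries
$c_k=\sum_{l\ne k}c_{kl}$. Let $u_2,\dots,u_\N$ be orthonormal eigenvectors of
${\bf D}^{-1/2}\bL{\bf D}^{-1/2}$ with nonzero eigenvalues $\mu_i$. The choice
$\Phi_i=\Psi_i={\bf D}^{-1/2}u_i$ gives
\[
R_{\a\b}=\sum_{i=2}^{\N}\frac1{\mu_i}
\left|\frac{u_{i\a}}{\sqrt{c_\a}}-\frac{u_{i\b}}{\sqrt{c_\b}}\right|^2,
\]
which is the electrical form of the commute-time formula in \cite{lovasz}.

\medskip
{\bf Example 4}: For an impedance network $\bL$ is complex symmetric. Let
$u_2,\dots,u_\N$ be orthonormal vectors with $\bL u_i=\l_iu_i^*$ and
$\l_i\ne0$. With $\Psi_i=u_i$, $\Phi_i=u_i^*$ and $\mu_i=\l_i$, the sum
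(\ref{G}) becomes $\sum_{i\ge2}(u_{i\a}-u_{i\b})^2/\l_i$. This is the
impedance formula of Tzeng and Wu \cite{tw} away from resonance.

\medskip
{\bf Example 5}: Let $\bL$ be diagonalizable, not necessarily symmetric, with
a simple zero eigenvalue. For the nonzero eigenvalues $\l_i$, choose right
eigenvectors $\Psi_i$ and left eigenvectors $\Phi_i^\dagger$ such that
$(\Phi_i,\Psi_j)\ne0$ exactly when $i=j$. Then $\mu_i=\l_i(\Phi_i,\Psi_i)$,
and (\ref{G}) is the formula of \v{C}er\v{n}anov\'a and Brenku\v{s} \cite{cb}.
They prove it for real matrices with real eigenvalues, and suggest the complex
case on numerical evidence. The Proposition covers both.

\end{document}
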